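\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremst}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[2]{\langle #1|#2\rangle}
\newcommand{\nr}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal stability exponents under moment bounds]{Optimal H\"older exponents for the stability of optimal transport maps under moment bounds}
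\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Brenier maps $T_\mu$ from a source density $\rho$ that is bounded above and below on a convex body of $\R^d$. We determine the best H\"older exponent of $\mu\mapsto T_\mu\in\LL^2(\rho)$ valid for all such sources, when the targets have a bounded moment of order $p>2$ and are compared in the distance $\W_r$, $1\le r\le\infty$. For every $r>1$, and in particular for $\W_2$, this exponent is larger than the previously known $(p-2)/(4p-2)$, and it depends on the dimension. We also determine the best $\W_1$ exponent for the Brenier potentials for every $p\ge2$. It equals $1/2$ exactly when $p\ge d$.
\end{abstract}

\maketitle

\section{Introduction}

For probability measures $\mu,\nu$ on $\R^d$ and $r\in[1,\infty]$, the Wasserstein distance $\W_r(\mu,\nu)$ is the smallest $\LL^r$ norm of $|x-y|$ under a coupling of $\mu$ and $\nu$. We write $M_p(\mu)=\int|y|^p\dd\mu(y)$. By Brenier's theorem \cite{Brenier}, the optimal coupling for $\W_2$ between a density and a measure with finite second moment is carried by the graph of the gradient of a convex function. We study how this function and its gradient depend on the second measure.

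\begin{definition}[Sources, potentials and maps]
Let $d\ge2$. An \emph{admissible source} is a probability density $\rho$ on a compact convex set $\X\subset\R^d$ such that $0<m_\rho\le\rho\le M_\rho<\infty$ on $\X$. If $M_2(\mu)<\infty$, the \emph{Brenier potential} $\phi_\mu$ is the lower semi-continuous convex function on $\X$ with $(\nabla\phi_\mu)_\#\rho=\mu$ and $\int\phi_\mu\dd\rho=0$. The \emph{Brenier map} is $T_\mu=\nabla\phi_\mu$.
\end{definition}

\subsection*{Linearized optimal transport}
In data analysis, $\W_2(\mu,\nu)$ is often replaced by the Hilbertian distance $\nr{T_\mu-T_\nu}_{\LL^2(\rho)}$, following \cite{LOT}. The second quantity always dominates the first. The distortion caused by this replacement is therefore measured by the H\"older exponent of $\mu\mapsto T_\mu$ with respect to $\W_2$.

\subsection*{Existing results}
After the estimates of \cite{Berman,MDC} for compactly supported targets, unbounded targets were treated in \cite{DM}.

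\begin{theoremst}[Delalande, M\'erigot]
Let $\rho$ be admissible, $p>d$ and $p\ge4$. On any set of measures with bounded $p$-th moment,
\[
\nr{T_\mu-T_\nu}_{\LL^2(\rho)}\le C\,\W_1(\mu,\nu)^{\frac{p}{6p+16d}},\qquad
\nr{\phi_\mu-\phi_\nu}_{\LL^2(\rho)}\le C\,\W_1(\mu,\nu)^{\frac12}.
\]
For targets in a fixed ball, the first exponent can be replaced by $1/6$.
\end{theoremst}

The bound on potentials is proved there for all $p>d$. For targets in a ball, M\'erigot \cite{Merigot} raised $1/6$ to $1/4$, which is optimal for $\W_1$ \cite{Letrouit}. With respect to $\W_2$, the exponent for bounded targets becomes $1/3$ when the source is uniform \cite{OpenAI} or log-concave \cite{LetrouitManole,Ruan2,WW2}. These works also give finer estimates on potentials for such sources. Under a moment bound, the best result we know for admissible sources is the following one, from \cite{LM}.

\begin{theoremst}[Letrouit, M\'erigot]
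Let $\rho$ be admissible and $p>2$. On any set of measures with bounded $p$-th moment,
\[
\nr{T_\mu-T_\nu}_{\LL^2(\rho)}\le C\,\W_1(\mu,\nu)^{\frac{p-2}{4p-2}},
\]
and this exponent is optimal for $\W_1$. For $p=2$ the map $\mu\mapsto T_\mu$ need not be uniformly continuous, even for $\W_2$.
\end{theoremst}

Estimates of this kind for larger classes of sources are due to Ruan \cite{Ruan} and to Wang and Wang \cite{WW}. The latter obtain the same exponent $(p-2)/(4p-2)$ for $\W_2$. They show that it is optimal among sources of bounded variation, using a source whose support is unbounded and disconnected. This leaves open the $\W_2$ exponent for admissible sources. To our knowledge, the exponent for potentials was also unknown in this class when $p\le d$.

\subsection*{Contributions}
We answer both questions. With $x_+=\max(x,0)$, set
\begin{gather*}
\theta=\frac{p-2}{4p-4+2\beta},\qquad\text{where}\quad
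\beta=\frac{\bigl(\frac1r+\frac1p-\frac1{d-1}\bigr)_+}{1+\frac1p-\frac1{d-1}}\in[0,1],\\
\vartheta=\frac12-\frac{(d-p)_+\,(dp-2p+d-1)}{2\,(dp+d-p)(dp-d+1)}.
\end{gather*}

\begin{theoremst}[Theorems \ref{th:pot}, \ref{th:maps} and \ref{th:opt}]
Let $\rho$ be admissible, let $2\le p<\infty$, and let $\mu,\nu$ satisfy $M_p(\mu),M_p(\nu)\le M$.
\begin{enumerate}
\item[(i)] If $p>2$, $1\le r\le\infty$ and $\frac1r+\frac1p\ne\frac1{d-1}$, then
\[
\nr{T_\mu-T_\nu}_{\LL^2(\rho)}\le C\,\W_r(\mu,\nu)^{\theta}.
\]
If $\frac1r+\frac1p=\frac1{d-1}$, this holds with any positive exponent smaller than $\theta$.
\item[(ii)] For every $p\ge 2$,
\[
\nr{\phi_\mu-\phi_\nu}_{\LL^2(\rho)}\le C\min\bigl(\W_1(\mu,\nu)^{\vartheta},\,\W_2(\mu,\nu)^{1/2}\bigr).
\]
\end{enumerate}
The constants depend only on $d,p,r,M,\X,m_\rho,M_\rho$ and the exponent. If one of the exponents $\theta$, $\vartheta$, $1/2$ is increased, the corresponding estimate fails for some admissible source on $[0,1]^d$.
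\end{theoremst}

\begin{remark}[The distance $\W_2$]
For $r=1$ we have $\beta=1$ and we recover the exponent of \cite{LM}. For $r>1$ we have $\beta<1$, and the exponent is strictly larger. When $r=2$ the borderline case of (i) never occurs, and
\[
\theta=\frac{p-2}{4(p-1)}\quad(d=2),\qquad\qquad
\theta=\frac{p^2-4}{4(p^2+p-1)}\quad(d=3).
\]
For $d=3$ and $p=4$, the exponents of \cite{DM} and \cite{LM} are $1/18$ and $1/7$, and the optimal exponent for $\W_2$ is $3/19$.
\end{remark}

\begin{remark}[Meaning of optimality]
Our exponents are optimal for the class of admissible sources. A particular source may do better. In each counterexample the source is fixed, but the ratio $M_\rho/m_\rho$ that we use grows as the exponent to be ruled out approaches the optimal one. We do not decide whether $\theta$ itself is attained when $\frac1r+\frac1p=\frac1{d-1}$.
\end{remark}

Earlier estimates for admissible sources test $\mu-\nu$ against the difference $g$ of the dual potentials. We test it against truncations of $g$, in the manner of De Giorgi and Stampacchia \cite{Stampacchia}, and show that the resulting energy decays with the height of the truncation (\S\ref{sec:level}). This gives the stability of potentials (\S\ref{sec:pot}) and of maps (\S\ref{sec:maps}). The decay rests on the observation that $\nabla g$ can be large only if a level set contains long segments (\S\ref{sec:segments}). This is why $\beta$ involves the dimension $d-1$ of a cross-section. The counterexamples are built in \S\ref{sec:opt}.

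Several tools are borrowed. The restriction of convex functions to lines is used in \cite[\S5]{DM}. The control of gradients by Fenchel--Young gaps and the truncation of slopes appear in \cite{Merigot,LM,Ruan,WW}. The summation over dyadic levels is Maz'ya's \cite{Mazya}, and Lemma \ref{lem:jac} is a variant of McCann's Jacobian estimate \cite{McCann}. Examples based on tilting the interfaces between cells appear in \cite{Letrouit,OpenAI,LM}.

\section{Level-set estimates for the dual potentials}\label{sec:level}

In \S\S\ref{sec:level}--\ref{sec:segments} we fix an admissible source, an exponent $p\ge2$ and two targets $\mu^0\ne\mu^1$. Dilating the targets multiplies maps, potentials and Wasserstein distances by the same factor, so we assume $M_p(\mu^k)\le1$. The letter $C$ denotes constants depending only on $d,p,r,\X,m_\rho,M_\rho$, and $|F|$ is the Lebesgue measure of a set $F$. We put $D=\operatorname{diam}\X$ and
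\[
n=d-1,\qquad \alpha_n=1-\frac1n+\frac1p,\qquad \alpha_d=1-\frac1d+\frac1p .
\]
Thus $\frac1p\le\alpha_n<\alpha_d<\frac32$ and $1-\beta=\min\bigl(1,(1-1/r)/\alpha_n\bigr)$.

Let $\phi^0,\phi^1$ be the Brenier potentials, shifted by constants so that $0$ is a median of
\[
u=\phi^1-\phi^0
\]
for the Lebesgue measure on $\X$. Let $T^k=\nabla\phi^k$. By Markov's inequality, $|\{|T^k|>L\}|\le CL^{-p}$. Hence there is a constant $L_0\ge1$ such that, for both signs,
\begin{equation}\label{eq:base}
|\{\pm u\le0,\ |T^0|\le L_0,\ |T^1|\le L_0\}|\ge|\X|/4 .
\end{equation}
The dual potentials are $\psi^k(y)=\max_{x\in\X}\bigl(\sca xy-\phi^k(x)\bigr)$. Their subgradients lie in $\X$, so
\[
g=\psi^0-\psi^1
\]
is $D$-Lipschitz. Exchanging the two targets changes $(u,g)$ into $(-u,-g)$.

Let $G^k(x,y)=\phi^k(x)+\psi^k(y)-\sca xy\ge0$ be the Fenchel--Young gaps, and define
\begin{equation}\label{eq:uy}
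u_y(x)=\sca xy-\psi^1(y)-\phi^0(x)=g(y)-G^0(x,y)=u(x)-G^1(x,y).
\end{equation}
Taking $y=T^0x$ and $y=T^1x$ shows that, almost everywhere,
\begin{equation}\label{eq:ab}
a(x):=g(T^0x)\le u(x)\le g(T^1x)=:b(x),
\end{equation}
with $u-a=G^1(x,T^0x)$ and $b-u=G^0(x,T^1x)$.

For an interval $I$, let $\chi_I$ be a primitive of $\one_I$, and let $e_I(x)$ be the length of $[a(x),b(x)]\cap I$. The \emph{energy} of $I$ is
\[
\En(I)=\int_\X e_I\dd\rho=\int\chi_I\circ g\,\dd(\mu^1-\mu^0).
\]
This defines a positive measure $\En$ on $\R$, and
\begin{equation}\label{eq:total}
\En(\R)\le D\,\W_1(\mu^0,\mu^1).
\end{equation}
For $I=[t,\infty)$ we write $e_t$ and $E(t)$ in place of $e_I$ and $\En(I)$. The main result of this section says that little of the energy sits at high levels.

\begin{theorem}[Decay of the energy]\label{th:decay}
Let $1<r\le\infty$ with $\frac1r+\frac1p\ne\frac1n$. Put $\bar r=\min(r,2)$ and assume that $W=\W_r(\mu^0,\mu^1)$ is finite. For every $K\ge1$,
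\[
E(t)\le \frac{DW}K\qquad\text{whenever}\qquad
t\ge C\Bigl(WK^{\frac1{\bar r-1}}+W^{\frac12}K^{\frac{\beta}{2(1-\beta)}}\Bigr).
\]
\end{theorem}

We deduce it from the following inequality, whose proof is given in \S\ref{sec:segments}.

\begin{proposition}\label{prop:rec}
Under the assumptions of Theorem \ref{th:decay}, for all $t\ge0$ and $h>0$,
\[
E(t+5h)\le\tfrac14E(t)+CW^{\bar r}h^{1-\bar r}+CW\bigl(E(t)/h^2\bigr)^\gamma .
\]
The exponent $\gamma$ depends only on $d,p,r$. It equals $1-\beta$ if $\beta>0$, and it is larger than $1$ if $\beta=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:decay}]
Set $t_0=0$ and $t_{j+1}=t_j+5h_j$, where
\[
h_j=C_1\Bigl(2^{\frac j{\bar r-1}}W+2^{j\frac{1-\gamma}{2\gamma}}W^{\frac12}\Bigr).
\]
Suppose that $E(t_j)\le2^{-j}DW$, which holds for $j=0$ by \eqref{eq:total}. If $C_1$ is large, each of the last two terms in Proposition \ref{prop:rec} is at most $2^{-j}DW/8$ for $(t,h)=(t_j,h_j)$. Hence $E(t_{j+1})\le2^{-j-1}DW$. It remains to take the first $j$ with $2^j\ge K$ and to sum the two geometric series defining $t_j$. The second series is bounded when $\gamma>1$.
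\end{proof}

The rest of this section provides lower bounds on the energy. They take the place of the Brascamp--Lieb inequality used in \cite{DM}.

\begin{proposition}[Pointwise coercivity]\label{prop:cap}
There is a constant $\kappa>0$ with the following property. Let $t\ge0$, $h>0$, $I=[t,t+h]$ and $L\ge1$. Let $x\in\X$ be a point where $\phi^0,\phi^1$ are finite and where $u_y(x)\ge t+h$ for some $|y|\le L$. Then, for every line $\ell$ through $x$,
\[
h^2\le CL\int_\X e_I(w)\,k_\ell(x,w)\dd w,\qquad
k_\ell(x,w)=\frac{\one_{\{\dist(w,\ell)\ge\kappa|x-w|\}}}{|x-w|^{d-1}} .
\]
This holds for any pair of lower semi-continuous convex functions, finite in the interior of $\X$, that satisfies \eqref{eq:base}.
\end{proposition}

\begin{proof}
Let $B=\{u\le0,\ |T^0|\le L_0\}$. For almost every $z\in B$, both potentials are differentiable at $z$ and at $x_\tau=x+\tau(z-x)$ for almost every $\tau\in[0,1]$. Fix such a point $z$. Put $f_k(\tau)=\phi^k(x_\tau)$ on $[0,1]$, and define on $\R$
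\[
\Gamma=f_0^*-f_1^*,\qquad H=\chi_I\circ\Gamma .
\]
Restricting a convex function to a segment can only decrease its Fenchel--Young gaps. Comparing \eqref{eq:ab} with its one-dimensional version therefore gives
\[
a(x_\tau)\le\Gamma(f_0'(\tau))\le\Gamma(f_1'(\tau))\le b(x_\tau).
\]
For almost every $\eta$, the set $\{\tau: f_k'(\tau)>\eta\}$ has length $1-(f_k^*)'(\eta)$. By Fubini's theorem,
\[
\int_0^1e_I(x_\tau)\dd\tau\ge\int_0^1\bigl(H(f_1')-H(f_0')\bigr)\dd\tau
=\int_\R H'\,\Gamma'\dd\eta=\int_\R(H')^2\dd\eta .
\]

Let $\eta_1=\sca y{z-x}$ and $\eta_0=\sca{T^0z}{z-x}$. From $f_0^*(\eta_1)\ge-\phi^0(x)$ and $f_1^*(\eta_1)\le\psi^1(y)-\sca xy$ we get $\Gamma(\eta_1)\ge u_y(x)\ge t+h$. From $f_0^*(\eta_0)=\eta_0-\phi^0(z)$ and $f_1^*(\eta_0)\ge\eta_0-\phi^1(z)$ we get $\Gamma(\eta_0)\le u(z)\le t$. Thus $H(\eta_1)-H(\eta_0)=h$, and the Cauchy--Schwarz inequality yields
\[
h^2\le(L+L_0)\,|z-x|\int_0^1e_I(x_\tau)\dd\tau .
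\]
By \eqref{eq:base}, if $\kappa$ is small, the points $z\in B$ with $\dist(z,\ell)\ge\kappa D$ form a set of volume at least $|\X|/8$. For these points the segment $[x,z]$ lies in the cone $\{\dist(w,\ell)\ge\kappa|x-w|\}$. We conclude by integrating over $z$ in polar coordinates centered at $x$.
\end{proof}

\begin{corollary}[Volume of level sets]\label{cor:vol}
For $t\ge0$ and $h>0$,
\[
|\{u\ge t+h\}|^{\alpha_d}\le Ch^{-2}\,\En([t,t+h]).
\]
\end{corollary}

\begin{proof}
Let $F=\{u\ge t+h\}$, which we may assume to have positive volume. Take $L=C|F|^{-1/p}\ge1$ such that $|T^1|\le L$ on at least half of $F$. On this half, Proposition \ref{prop:cap} applies with $y=T^1x$, since then $u_y(x)=u(x)$. Integrating in $x$ and using $\int_F|x-w|^{1-d}\dd x\le C|F|^{1/d}$, we get $|F|h^2\le CL|F|^{1/d}\En([t,t+h])$.
\end{proof}

The kernel $k_\ell$ gains one power when it is averaged along $\ell$.

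\begin{lemma}\label{lem:kernel}
Let $x_\sigma=x+\sigma\xi$, $\sigma\in\R$, parametrize a line $\ell$. For all $w\in\R^d$ and $\tau>0$,
\[
\int_\R k_\ell(x_\sigma,w)\,\one_{\{|x_\sigma-w|>\tau\}}\dd\sigma\le C\tau^{1-n}/|\xi| .
\]
\end{lemma}

\begin{proof}
Let $\delta=\dist(w,\ell)$. The integrand vanishes unless $|x_\sigma-w|\le\delta/\kappa$, which confines $\sigma$ to an interval of length $2\delta/(\kappa|\xi|)$. On this interval it is at most $\tau^{1-n}/\delta$.
\end{proof}

\section{Stability of potentials}\label{sec:pot}

The difference of the potentials with zero mean has squared norm $\Var_\rho(u)\le\int u^2\dd\rho$. Part (ii) of the main theorem is thus a consequence of the next statement.

\begin{theorem}[Stability of potentials]\label{th:pot}
For every $p\ge2$,
\[
\Var_\rho(u)\le C\,\W_1(\mu^0,\mu^1)^{2\vartheta}\qquad\text{and}\qquad
\Var_\rho(u)\le C\,\W_2(\mu^0,\mu^1).
\]
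\end{theorem}

For $p<d$, the first estimate requires an improvement of \eqref{eq:total} at high levels.

\begin{lemma}\label{lem:high}
Let $W=\W_1(\mu^0,\mu^1)$, $t>0$ and $L\ge L_0$. If $tL^{-p}\le W$, then
\[
\En([t,2t])\le CW^2L^nt^{-d}+2tL^{-p}.
\]
\end{lemma}

\begin{proof}
We claim that $|\nabla g(y)|\le CWL^nt^{-d}$ at almost every $y$ with $|y|\le L$ and $t\le g(y)\le2t$. The claim bounds the Lipschitz constant of $\chi_{[t,2t]}\circ g$ on the ball of radius $L$. This function has oscillation at most $t$. Under an optimal coupling for $\W_1$, the pairs with a point outside the ball have mass at most $2L^{-p}$. The lemma follows.

To prove the claim, define on $\X$
\[
\tilde\phi^k(x)=\max_{|y|\le L}\bigl(\sca xy-\psi^k(y)\bigr),
\]
and mark with a tilde the objects attached to this pair. We have $\tilde\psi^k=\psi^k$ on the ball of radius $L$. We also have $\tilde\phi^k=\phi^k$ and $\tilde T^k=T^k$ almost everywhere on $\{|T^k|\le L\}$. Hence the new pair satisfies \eqref{eq:base}, and for any interval $I$ of length at most $t$,
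\begin{equation}\label{eq:tilde}
\int_\X\tilde e_I\dd x\le C(W+tL^{-p})\le CW .
\end{equation}

Let $y$ be as in the claim, with $\psi^0,\psi^1$ differentiable at $y$. Put $x_k=\nabla\psi^k(y)$ and $\lambda=|x_1-x_0|=|\nabla g(y)|$, and assume $\lambda>0$. Along $x_\sigma=(1-\sigma)x_0+\sigma x_1$, the functions $q_k(\sigma)=\tilde G^k(x_\sigma,y)$ are convex and nonnegative, with $q_0(0)=q_1(1)=0$. So $q_0$ is nondecreasing, $q_1$ is nonincreasing, and
\[
\tilde u(x_\sigma)=g(y)-(q_0-q_1)(\sigma)
\]
is nonincreasing. Moreover $(q_0-q_1)(\frac12)\ge8\,(q_0-q_1)(\frac1{16})$. If $\tilde u(x_{1/16})<t/2$, it follows that $\tilde u(x_{1/2})\le2t-4t$. Therefore either $\tilde u(x_\sigma)\ge t/2$ for all $\sigma\in[0,\frac1{16}]$, or $\tilde u(x_\sigma)\le-t/2$ for all $\sigma\in[\frac12,1]$.

We treat the first case; the second is the same after exchanging the indices. At each of these points, a slope $y'$ attaining the maximum in $\tilde\phi^1(x_\sigma)$ satisfies $\tilde u_{y'}(x_\sigma)=\tilde u(x_\sigma)$. Apply Proposition \ref{prop:cap} with $I=[0,t/2]$ and the line through $x_0,x_1$, and average over $\sigma$. Where $|w-x_\sigma|\le\tau$ we use $\tilde e_I\le t$. Elsewhere we use Lemma \ref{lem:kernel} and \eqref{eq:tilde}. This gives
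\[
t^2\le CL\bigl(t\tau+\tau^{1-n}W/\lambda\bigr).
\]
Choosing $\tau=t/(2CL)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pot}]
By symmetry it suffices to bound
\begin{equation}\label{eq:dyadic}
\int_\X u_+^2\dd x\le16\sum_{t\in2^{\mathbb Z}}t^2\,|\{u\ge2t\}| .
\end{equation}

\emph{The distance $\W_1$, with $p\ge d$.} Here $\alpha_d\le1$, so Corollary \ref{cor:vol} gives $t^2|\{u\ge2t\}|\le C\En([t,2t])$. We sum over $t$ and use \eqref{eq:total}.

\emph{The distance $\W_1$, with $p<d$.} The Poincar\'e--Wirtinger inequality bounds $\Var_\rho(u)$ by a constant, so we may assume that $W=\W_1(\mu^0,\mu^1)$ is small. Define $L_*\ge L_0$ and $t_*$ by
\[
W=L_*^{-p(2-\alpha_n)},\qquad t_*=L_*^{-p(1-\alpha_n)}=L_*^{1-p/n}.
\]
Then $t_*L_*^{-p}=W$ and $WL_*^nt_*^{-d}=1$. For $t\ge t_*$ we apply Lemma \ref{lem:high} with $L=L_*t/t_*$, and for $t\le t_*$ we use \eqref{eq:total}. Since $p\ge2$, we obtain
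\[
\En([t,2t])\le CW\min(1,t_*/t).
\]
As $1<\alpha_d<3/2$, Corollary \ref{cor:vol} now bounds the terms of \eqref{eq:dyadic} by a sequence that decays geometrically on both sides of $t_*$. The sum is at most
\[
Ct_*^2\,(W/t_*^2)^{1/\alpha_d}=CW^{2\vartheta},
\]
because for $p<d$ the definition of $\vartheta$ can be written as
\begin{equation}\label{eq:vartheta}
2\vartheta=1-\Bigl(1-\frac1{\alpha_d}\Bigr)\frac{\alpha_n}{2-\alpha_n}.
\end{equation}

\emph{The distance $\W_2$.} It suffices to treat $p=2$. For $d=2$ the first case applies. For $d\ge3$ we use Theorem \ref{th:decay} with $r=2$. Here $\beta<2/3$ and $W=\W_2(\mu^0,\mu^1)\le2$, so $E(t)\le CW^{3/2}/t$ for all $t>0$. Corollary \ref{cor:vol} gives
\[
|\{u\ge2t\}|\le C\min\bigl(1,(W^{1/2}/t)^{3/\alpha_d}\bigr).
\]
Since $3/\alpha_d>2$, the sum in \eqref{eq:dyadic} is at most $CW$.
\end{proof}

\section{Stability of optimal transport maps}\label{sec:maps}

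\begin{theorem}[Stability of the Brenier map]\label{th:maps}
Let $p>2$ and $1\le r\le\infty$, with $\frac1r+\frac1p\ne\frac1n$. Then
\[
\nr{T^1-T^0}_{\LL^2(\rho)}\le C\,\W_r(\mu^0,\mu^1)^\theta .
\]
\end{theorem}

\begin{remark}[Borderline case]
If $\frac1r+\frac1p=\frac1n$, then $r>1$ and we can apply the theorem with any $r_1\in(1,r)$. Since $\W_{r_1}\le\W_r$ and $\theta$ is continuous in $1/r$, this gives every exponent below $\theta$.
\end{remark}

The passage from the energy to the maps is made by an interpolation inequality, in which only the energy of the high levels appears.

\begin{proposition}\label{prop:interp}
For all $L\ge1$ and $t\ge0$,
\[
\nr{T^1-T^0}_{\LL^2(\rho)}^2\le C\Bigl(L^{2-p}+Lt+L^{p+1}\,\En(\R\setminus[-t,t])\Bigr).
\]
\end{proposition}

\begin{proof}
We estimate each partial derivative of $u$ on the lines parallel to the corresponding axis. On such a line, let $f_k$ be the restriction of $\phi^k$, let $f=f_1-f_0$, and let $J$ be the interval where $|f_0'|,|f_1'|\le L$. Outside $J$ we have $\max_k|T^k|>L$. By the moment bound, these parts of the lines contribute at most $CL^{2-p}$ in total.

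On $J$, the function $f'$ is bounded by $2L$ and has total variation at most $4L$. Let $\bar f=\max(-t,\min(f,t))$. An integration by parts gives
\[
\int_{J\cap\{|f|\le t\}}(f')^2=\int_Jf'\,\bar f'\le8Lt .
\]

Let $\tau=L^{-p}$. Consider a point $x$ of the line, with coordinate $s$, such that $f(s)>t$ and $s\pm\tau\in J$. By \eqref{eq:ab},
\[
e_t(x)\ge G^0(x,T^1x)\ge f_0(s)-f_0(s\pm\tau)\pm\tau f_1'(s).
\]
By convexity of $f_0$, this implies
\[
|f'(s)|\le e_t(x)/\tau+f_0'(s+\tau)-f_0'(s-\tau).
\]
The last difference has integral at most $4L\tau$, and the points of $J$ within $\tau$ of an endpoint have length at most $2\tau$. Hence
\[
\int_{J\cap\{f>t\}}(f')^2\le2L\Bigl(\frac1\tau\int_Je_t+8L\tau\Bigr).
\]
The set $\{f<-t\}$ is handled by exchanging the indices. Integrating over the lines proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:maps}]
The left-hand side is at most $2$, so we may assume $W=\W_r(\mu^0,\mu^1)\le1$. Define $L\ge1$ by $W=L^{-(2p-2+\beta)}$. It suffices to find $t\le CL^{1-p}$ such that
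\begin{equation}\label{eq:goal}
\En(\R\setminus[-t,t])\le CL^{1-2p}.
\end{equation}
Indeed, Proposition \ref{prop:interp} then bounds the squared distance between the maps by $CL^{2-p}=CW^{2\theta}$.

If $r=1$, then $\beta=1$ and $t=0$ works by \eqref{eq:total}. If $r>1$, we apply Theorem \ref{th:decay} with $K=L^{1-\beta}$, to the pair of targets in both orders. Since $W/K=L^{1-2p}$, we get \eqref{eq:goal} with
\[
t=C\Bigl(L^{-(2p-2+\beta)+\frac{1-\beta}{\bar r-1}}+L^{1-p}\Bigr).
\]
It remains to check that $1-\beta\le(\bar r-1)(p-1+\beta)$. This is clear if $\bar r=2$. If $\bar r=r$, it is equivalent to $1-\beta\le p(1-1/r)$, which holds because $\alpha_n\ge1/p$.
\end{proof}

\section{Segments contained in level sets}\label{sec:segments}

We now prove Proposition \ref{prop:rec}. To each point of a level set we attach finitely many segments whose lengths control the variations of $g$. We then show that few points have long segments. The first lemma ensures that the segments do not pile up.

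\begin{lemma}\label{lem:jac}
Let $\phi$ be a finite convex function on the interior of $\X$, and let $\psi$ be a finite convex function on $\R^d$. Let $z(y)$ be the element of least norm of $\partial\psi(y)$. For $\sigma\in[0,\frac12]$, the image of the Lebesgue measure on $\X$ under
\[
\Theta(x)=(1-\sigma)x+\sigma z(\nabla\phi(x))
\]
has density at most $2^d$.
\end{lemma}

\begin{proof}
Assume first that $\psi$ is smooth, and that $\phi$ is smooth and strongly convex on a convex open set. If $\Theta(x)=\Theta(x')$, we take the scalar product with $\nabla\phi(x)-\nabla\phi(x')$. The monotonicity of $\nabla\psi$ gives $\sca{x-x'}{\nabla\phi(x)-\nabla\phi(x')}\le0$, so $x=x'$. A product of two positive semi-definite matrices has nonnegative eigenvalues, so $\det\mathrm D\Theta\ge(1-\sigma)^d$. The change of variables formula gives the result in this case.

The inequality $|\Theta^{-1}(O)|\le2^d|O|$ for open sets $O$ is preserved under almost everywhere convergence of the maps, by Fatou's lemma. We use three approximations in turn. Mollifying $\phi$ and adding $\eps|x|^2$, on convex open sets exhausting the interior of $\X$, removes the assumption on $\phi$. Mollifying $\psi$ extends the result to $\psi\in\mathcal C^1$. Finally, the gradients of the Moreau--Yosida regularizations of a general $\psi$ converge to $z$ at every point \cite[Proposition 2.6]{Brezis}.
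\end{proof}

Fix $t\ge0$ and $h>0$. Let $\xi_1,\dots,\xi_{2d}$ be the vectors of length $h/D$ along the coordinate axes. For $x\in\X$ and $y=T^1x$, let
\[
z_0(x)\in\partial\psi^0(y),\qquad z_j(x)\in\partial\psi^1(y+\xi_j)\quad(1\le j\le2d)
\]
be the subgradients of least norm. They lie in $\X$. Put
\[
x_{j,\sigma}=(1-\sigma)x+\sigma z_j(x),\qquad \Lambda(x)=\max_j|z_j(x)-x|\le D .
\]
Lemma \ref{lem:jac} applies to each map $x\mapsto x_{j,\sigma}$ with $\sigma\le1/2$. In particular, for almost every $(x,\sigma)\in\X\times[0,\frac12]$, both potentials are differentiable at $x_{j,\sigma}$.

Let $A=\{b>t+5h\}$. Let $Z$ be the set of $x\in A$ such that either $b(x)-u(x)>h$, or for some $j$
\[
|\{\sigma\in[0,\tfrac12]: e_t(x_{j,\sigma})\ge h\}|\ge\tfrac14 .
\]
In the first case $e_t(x)\ge h$. Markov's inequality and Lemma \ref{lem:jac} therefore give
\begin{equation}\label{eq:Z}
\rho(Z)\le CE(t)/h .
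\end{equation}

\begin{lemma}[Few points have long segments]\label{lem:long}
For every $\lambda>0$,
\[
|\{x\in A\setminus Z:\Lambda(x)>\lambda\}|^{\alpha_n}\le C\lambda^{-1/n}E(t)/h^2 .
\]
\end{lemma}

\begin{proof}
Fix $j$ and write $z=z_j(x)$, $x_\sigma=x_{j,\sigma}$ and $y=T^1x$. We first show that, for almost every $x\in A\setminus Z$,
\begin{equation}\label{eq:inside}
|\{\sigma\in[0,\tfrac12]: u_y(x_\sigma)\ge t+h\}|\ge\tfrac14 .
\end{equation}
If $j=0$, then $G^0(z,y)=0$ and $G^0(x,y)=b(x)-u(x)\le h$. By convexity and \eqref{eq:uy}, $u_y(x_\sigma)\ge b(x)-h$ for every $\sigma$.

If $j\ge1$, let $f(\sigma)=G^1(x_\sigma,y)$. This function is convex and nonnegative, with $f(0)=0$. Since $x\in\partial\psi^1(y)$,
\[
f(1)=\sca z{\xi_j}+\psi^1(y)-\psi^1(y+\xi_j)\le\sca{z-x}{\xi_j}\le h .
\]
Thus $f\le h$ on $[0,1]$. For almost every $\sigma\le1/2$,
\[
G^1(x,T^1x_\sigma)=\sigma f'(\sigma)-f(\sigma)\le f(2\sigma)\le h .
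\]
By \eqref{eq:uy}, it follows that
\[
b(x_\sigma)=g(T^1x_\sigma)\ge u(x)-h\ge b(x)-2h>t+3h .
\]
If moreover $e_t(x_\sigma)<h$, then $u(x_\sigma)\ge t+2h$, and so $u_y(x_\sigma)=u(x_\sigma)-f(\sigma)\ge t+h$. As $x\notin Z$, this proves \eqref{eq:inside}.

Now let $F=\{x\in A\setminus Z:|z_j(x)-x|>\lambda\}$, and assume $|F|>0$. Take $L=C|F|^{-1/p}\ge1$ such that $|T^1|\le L$ on at least half of $F$. For $x$ in this half and $\sigma$ in the set \eqref{eq:inside}, apply Proposition \ref{prop:cap} at $x_\sigma$, with the line $\ell(x)$ through $x$ and $z$. Integrating in $x$ and $\sigma$, we get
\[
|F|h^2\le CL\int_\X e_t(w)\,N(w)\dd w,\qquad
N(w)=\int_F\int_0^{1/2}k_{\ell(x)}(x_\sigma,w)\dd\sigma\dd x .
\]
By Lemma \ref{lem:jac}, the pairs $(x,\sigma)$ with $|x_\sigma-w|\le\tau$ contribute at most $C\tau$ to $N(w)$. By Lemma \ref{lem:kernel}, the others contribute at most $C\tau^{1-n}|F|/\lambda$. With $\tau=(|F|/\lambda)^{1/n}$ we obtain
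\[
|F|h^2\le C|F|^{-1/p}\,(|F|/\lambda)^{1/n}E(t).
\]
A union bound over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rec}]
Let $q\in[1,\infty)$ be the conjugate exponent of $r$, and let $\omega=E(t)/h^2$. We first show that
\begin{equation}\label{eq:Lambda}
\nr{\Lambda\one_{A\setminus Z}}_{\LL^q(\rho)}\le C\omega^\gamma .
\end{equation}
If $qn\alpha_n>1$, Lemma \ref{lem:long} gives
\[
\int_{A\setminus Z}\Lambda^q\dd x\le C\omega^{1/\alpha_n}\int_0^D\lambda^{q-1-1/(n\alpha_n)}\dd\lambda\le C\omega^{1/\alpha_n}.
\]
So \eqref{eq:Lambda} holds with $\gamma=1/(q\alpha_n)$. This equals $1-\beta$ when $\frac1r+\frac1p>\frac1n$, and exceeds $1$ when $\frac1r+\frac1p<\frac1n$.

Since $n\alpha_n=n-1+n/p$, the only other case is $n=1$ and $q\le p$, where $\beta=0$. The borderline $q=p$ is excluded, so $q<p$. We have $A\setminus Z\subset\{u\ge t+h\}$, and Corollary \ref{cor:vol} gives $|A\setminus Z|\le C\omega^{1/\alpha_d}$. Hence
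\[
\int_{A\setminus Z}\Lambda^q\dd x\le C\int_0^\infty\lambda^{q-1}\min\bigl(\omega^{1/\alpha_d},(\omega/\lambda)^p\bigr)\dd\lambda\le C\omega^{q+(1-q/p)/\alpha_d}.
\]
This is \eqref{eq:Lambda} with some $\gamma>1$.

Take random variables $x,y,y^0$ such that $x$ has law $\rho$, $y=T^1x$, and $(y^0,y)$ is an optimal coupling for $\W_r$. Put $\delta=|y-y^0|$. Then
\[
E(t+5h)\le\mathbb E\bigl[(g(y)-g(y^0))_+\,\one_A(x)\bigr].
\]
Let $\eps\le1/(D\sqrt d)$ be a small constant. The event $\{\delta>\eps h\}$ contributes at most $DW^{\bar r}(\eps h)^{1-\bar r}$. By \eqref{eq:Z}, the event $\{\delta\le\eps h,\ x\in Z\}$ contributes at most $D\eps h\rho(Z)\le E(t)/4$ if $\eps$ is small enough.

On the remaining event, we can write $y^0-y=\sum_{j\ge1}c_j\xi_j$ with $c_j\ge0$ and $\sum_jc_j\le\sqrt d\,D\delta/h\le1$. By convexity,
\begin{align*}
\psi^1(y^0)-\psi^1(y)&\le\sum_jc_j\bigl(\psi^1(y+\xi_j)-\psi^1(y)\bigr)\le\sum_jc_j\sca{z_j}{\xi_j},\\
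\psi^0(y)-\psi^0(y^0)&\le-\sum_jc_j\sca{z_0}{\xi_j}.
\end{align*}
Adding these inequalities gives $g(y)-g(y^0)\le2\sqrt d\,\Lambda(x)\,\delta$. By H\"older's inequality and \eqref{eq:Lambda}, this event contributes at most $CW\omega^\gamma$.
\end{proof}

\section{Optimality of the exponents}\label{sec:opt}

\begin{theorem}[Optimality]\label{th:opt}
In each of the following cases, there are an admissible source on $[0,1]^d$ and sequences of finitely supported targets $\mu,\nu$ with $M_p(\mu),M_p(\nu)\le1$ along which the given ratio is unbounded:
\begin{enumerate}
\item[(i)] $\nr{T_\mu-T_\nu}_{\LL^2(\rho)}/\W_r(\mu,\nu)^{\theta'}$, for $p>2$, $1\le r\le\infty$ and $\theta'>\theta$;
\item[(ii)] $\nr{\phi_\mu-\phi_\nu}_{\LL^2(\rho)}/\W_r(\mu,\nu)^{\theta'}$, for $p\ge2$, and either $\theta'>1/2$ and $1\le r\le\infty$, or $\theta'>\vartheta$ and $r=1$.
\end{enumerate}
\end{theorem}

The examples have two parts. Along an edge of the cube, many thin strips are tilted in alternate directions. A very small motion of the target then produces a much larger change in the potential. A chain of overlapping caps carries this change to a last cap, where it is measured. The density is chosen afterwards, so that each cell keeps its mass. From the previous sections we retain only the notation $n,\alpha_n,\alpha_d$.

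\begin{proposition}\label{prop:ex}
Let $p\ge2$, $a_0>a_1\ge0$ and $b>0$. Put
\[
c_0=a_0\Bigl(1-\frac np\Bigr),\qquad c_1=\max(a_1,b)-\frac{na_1+b}p,
\]
and assume that $na_0-c_0\le na_1+b-c_1$. Let $\omega>\max(c_0,c_1)$ and $\iota>0$. Then there is an admissible source on $[0,1]^d$ with the following property. For a sequence of values $\eps\to0$, there are finitely supported targets with $M_p(\mu),M_p(\nu)\le1$ such that
\begin{align*}
\W_r(\mu,\nu)&\le\eps^{2\omega-c_0+na_0/r-\iota}\qquad(1\le r\le\infty),\\
\nr{T_\mu-T_\nu}_{\LL^2(\rho)}^2&\ge\eps^{\omega+c_1+na_1-b+\iota},\\
\nr{\phi_\mu-\phi_\nu}_{\LL^2(\rho)}^2&\ge\eps^{2\omega+na_1+b+\iota}.
\end{align*}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Note that $c_0=na_0(1-\alpha_n)$ and $na_0-c_0=na_0\alpha_n$.

(i) Take $a_1=0$, $b=p$ and $0<na_0\le1/\alpha_n$. Then $c_1=p-1$, the assumption of Proposition \ref{prop:ex} holds, and $c_0\le(1/\alpha_n-1)_+\le p-1$. Letting $\omega\downarrow p-1$ and $\iota\downarrow0$ rules out every exponent larger than
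\[
\frac{p-2}{2\bigl(2p-2+na_0(\alpha_n-1+1/r)\bigr)} .
\]
If $\beta>0$, this equals $\theta$ for $na_0=1/\alpha_n$. If $\beta=0$, it tends to $\theta$ as $a_0\downarrow0$.

(ii) Take $a_0=1/(n\alpha_n)$ and $a_1=b=1/(d\alpha_d)<a_0$. Then $c_0=1/\alpha_n-1$ is larger than $c_1=1/\alpha_d-1$, and the assumption holds with both sides equal to $1$. Letting $\omega\to\infty$ rules out every exponent larger than $1/2$, for any $r$. For $r=1$ and $p<d$, letting $\omega\downarrow c_0$ rules out every exponent larger than
\[
\frac{2c_0+1/\alpha_d}{2(2c_0+1)},
\]
which is $\vartheta$ by \eqref{eq:vartheta}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
\emph{Parameters.} Fix $R$ so large that $\log2/\log R<\iota/4$ and that
\[
A=R^{a_0-a_1}\ge8,\qquad B=R^b\ge8 .
\]
Put $H=R^{c_0-c_1}$. Our assumption reads $A^n\le BH$. Let $N$ be a large integer and $\eps=R^{-N}$. Below, constants may depend on all the parameters except $N$, and $\asymp$ denotes equality up to such constants. For $0\le j\le N$, set
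\[
w_j=\tfrac14\eps^{a_0}A^j,\qquad \delta_j=B^{-j},\qquad h_j=\eps^{c_0}H^j,\qquad u_j=2^{-j}u_0 .
\]
Here $u_0\in[\eps^\omega/2,\eps^\omega]$ is chosen so that $Q=h_1/(240u_0)$ is an even integer. We have $w_N=\eps^{a_1}/4$, $\delta_N=\eps^b$ and $h_N=\eps^{c_1}$. Since $\omega>\max(c_0,c_1)$, for large $N$ this choice of $u_0$ is possible and $u_j\le h_j/8$ for all $j$. Put
\[
L_j=h_j/\delta_j,\qquad m_j=w_j^nu_j/L_j,\qquad \eta=u_0/Q .
\]
Then $L_{j+1}\ge8L_j$, $m_{j+1}\le m_j/2$ and $w_{j+1}^nu_{j+1}\ge4w_j^nu_j$. For $j<0$ we set $m_j=m_0$, and we note that $m_0\asymp w_0^n/Q$.

\smallskip
\emph{The potentials.} All functions will depend only on $s=x_1+\dots+x_n$ and $z=x_d$. In these variables, the Lebesgue measure on the part $\{s\le1\}$ of the cube is a constant times $s^{n-1}\dd s\dd z$. The caps are defined, for $1\le j\le N$, by
\[
\ell_j=h_j\Bigl(1-\frac s{w_j}-\frac z{\delta_j}\Bigr),\qquad \tilde\ell_j=\ell_j+u_j .
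\]
The strips are defined, for $j=k-Q$ with $0\le k\le Q$, and with $\zeta=2-s/w_0$, by
\[
\ell_j=\frac{h_1}8\,\frac kQ\Bigl(\zeta-\frac k{2Q}\Bigr),\qquad
\tilde\ell_j=\ell_j+\eta\bigl(k-(8z-6)\one_{\{k\text{ odd}\}}\bigr).
\]
In particular $\ell_{-Q}=\tilde\ell_{-Q}=0$ and $\tilde\ell_0=\ell_0+u_0$. Let $\phi=\max_j\ell_j$ and $\tilde\phi=\max_j\tilde\ell_j$. The corresponding cells are $V_j=\{\phi=\ell_j\}$ and $\tilde V_j=\{\tilde\phi=\tilde\ell_j\}$. We ignore null sets.

For $j=k-Q$ with $1\le k\le Q$, the differences $\ell_j-\ell_{j-1}$ and $\tilde\ell_j-\tilde\ell_{j-1}$ increase with $\zeta$. They vanish respectively on
\begin{equation}\label{eq:walls}
Q\zeta=k-\frac12\qquad\text{and}\qquad Q\zeta=k-\frac12-\frac{1+(-1)^k(8z-6)}{30}.
\end{equation}
The last fraction is at most $1/4$ in absolute value, so the walls remain in the same order. Consequently
\begin{equation}\label{eq:where}
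V_j\cup\tilde V_j\subset
\begin{cases}
\{s\le2w_0\}&\text{if }-Q<j\le0,\\
\{s\le2w_j,\ z\le2\delta_j\}&\text{if }1\le j\le N,
\end{cases}
\end{equation}
where the second line follows from $\tilde\ell_j\ge0$. The function $F=\max_{j\le0}\ell_j$ does not depend on $z$, and it differs from $\max_{j\le0}\tilde\ell_j$ by at most $\eta(Q+6)\le4u_0$.

\smallskip
\emph{Volumes exchanged between cells.} Let $U_j=\bigcup_{i\ge j}V_i$, $\tilde U_j=\bigcup_{i\ge j}\tilde V_i$ and $P_j=V_j\cap\tilde V_{j-1}$. We claim that there is a constant $C_1\ge1$ such that, for $-Q<j\le N$,
\begin{equation}\label{eq:three}
|U_j\triangle\tilde U_j|\le C_1m_j,\qquad |\tilde U_j\setminus U_j|\ge m_j/C_1,\qquad |P_j|\ge m_j/C_1 .
\end{equation}

Consider first the upper bound for $j\ge1$. A point of $U_j\triangle\tilde U_j$ has an index $i\ge j$ in one tessellation and an index $i'<j$ in the other. By \eqref{eq:where}, it lies in
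\[
\begin{array}{ll}
\{s\le2w_{i'},\ |\ell_i-\ell_{i'}|\le u_{i'}\}&\text{if }i'\ge1,\\[2pt]
\{s\le2w_0,\ |\ell_i-F|\le5u_0\}&\text{if }-Q<i'\le0,\\[2pt]
\{s\le2w_i,\ |\ell_i|\le u_i\}&\text{if }i'=-Q.
\end{array}
\]
In each case the function between bars has a $z$-derivative of size at least $L_i/2$. The three volumes are therefore at most $Cw_{i'}^nu_{i'}/L_i$, $Cw_0^nu_0/L_i$ and $Cm_i$. The second set does not depend on $i'$. Summing the geometric series over $i\ge j$ and $0\le i'<j$ gives $Cm_j$.

For $j\le0$, a point of $U_j\triangle\tilde U_j$ lies either in $U_1\triangle\tilde U_1$ or between the two walls \eqref{eq:walls}. This gives the upper bound $Cm_0$. The caps do not meet $\{z\ge1/2\}$. On $[\frac12,1]$, the function $1+(-1)^k(8z-6)$ is at least $1/2$ on an interval of length $1/16$, and at most $-1/2$ on another such interval. Both lower bounds in \eqref{eq:three} follow for $j\le0$.

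It remains to prove the lower bounds for $j\ge1$. On the set
\[
S_j=\{w_j/4<s<w_j/2,\ -u_j<\ell_j<0\}
\]
we have $s>2w_{j-1}$ and $\delta_j/2<z<\delta_j$. By \eqref{eq:where}, only the indices $-Q$ and $j$ occur there. So $S_j\subset V_{-Q}\cap\tilde V_j\subset\tilde U_j\setminus U_j$, and $|S_j|\asymp m_j$.

For $j\ge2$, consider the set
\[
\bigl\{0<\ell_{j-1}<\tfrac18\min(h_{j-1},h_j),\ \ 0<\ell_j-\ell_{j-1}<u_j\bigr\}.
\]
On it, $\ell_{j-1}/h_{j-1}$ and $\ell_j/h_j$ lie in $(0,\frac14)$. Since $A,B\ge8$, this forces $s/w_{j-1}$ and $z/\delta_j$ to lie in $(\frac12,1)$. Only the indices $-Q$, $j-1$ and $j$ occur there. As $u_{j-1}-u_j=u_j$, the set is contained in $P_j$. The affine map $(s/w_{j-1},z/\delta_j)\mapsto(\ell_{j-1}/h_{j-1},\ell_j/h_j)$ has determinant $1-1/(AB)$, so the set has volume $\asymp m_j$.

For $j=1$, we use instead $\{w_0/4<s<w_0/2,\ 0<\ell_1-\ell_0<u_1\}$. There $\zeta>3/2$, so $0$ is the only possible index among the strips. Also $0<\ell_1<9h_1/32$, whence $\delta_1/2<z<\delta_1$. This set is contained in $P_1$ and has volume $\asymp m_1$. This proves \eqref{eq:three}.

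\smallskip
\emph{Balancing the masses.} Call \emph{transfer sets} the sets $V_i\cap\tilde V_{i'}$ of positive volume with $i\ne i'$. To each of them we assign a weight $\kappa_P$. It is $C_1^2$ if $i<i'$, it is $1$ if $i'\le i-2$, and for $P=P_j$ it is defined by
\[
C_1^2\,|\tilde U_j\setminus U_j|=\kappa_{P_j}|P_j|+|(U_j\setminus\tilde U_j)\setminus P_j| .
\]
By \eqref{eq:three}, all weights lie in $[1,\bar\kappa]$, where $\bar\kappa=C_1^4$. Suppose that a positive function $f$ satisfies
\begin{equation}\label{eq:balance}
\int_Pf\dd x=\kappa_P|P|\qquad\text{for every transfer set }P .
\end{equation}
The set $\tilde U_j\setminus U_j$ is a union of transfer sets of weight $C_1^2$. The set $U_j\setminus\tilde U_j$ is the union of $P_j$ and of transfer sets of weight $1$. So $U_j$ and $\tilde U_j$ have the same $f$-mass for every $j$, and the same is true of $V_j$ and $\tilde V_j$.

We now find a single $f$ that satisfies \eqref{eq:balance} for infinitely many $N$. By \eqref{eq:where} and \eqref{eq:three}, the union $Z_N$ of the transfer sets has volume at most $Cw_0^n$, which tends to $0$. Choose $N_1<N_2<\cdots$ such that every transfer set $P$ of stage $N_k$ satisfies
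\[
\Bigl|P\cap\bigcup_{l>k}Z_{N_l}\Bigr|\le\frac{|P|}{4\bar\kappa}.
\]
Given $k_0$, start from $f=1$. For $k=k_0,k_0-1,\dots,1$ and each transfer set $P$ of stage $N_k$, redefine $f$ on $P\setminus\bigcup_{l>k}Z_{N_l}$ as the constant for which \eqref{eq:balance} holds. This does not affect the stages already treated, and by induction $\frac12\le f\le2\bar\kappa$. A weak-$*$ limit as $k_0\to\infty$ satisfies the same bounds, and satisfies \eqref{eq:balance} at every stage $N_k$. We let $\rho$ be this limit, normalized to have mass one.

\smallskip
\emph{Conclusion.} For $N=N_k$, let $\mu=(\nabla\phi)_\#\rho$ and $\nu=(\nabla\tilde\phi)_\#\rho$. Their Brenier potentials are $\phi$ and $\tilde\phi$, up to constants. We couple $\mu$ and $\nu$ by matching $\nabla\ell_j$ with $\nabla\tilde\ell_j$. Only the atoms of the odd strips move, each by $8\eta$. Therefore
\[
\W_r(\mu,\nu)\le C\eta\,w_0^{n/r}\le C\eps^{2\omega-c_0+na_0/r}.
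\]
On $S_N$ we have $\nabla\phi=0$ and $|\nabla\tilde\phi|\ge L_N$, so
\[
\nr{T_\mu-T_\nu}_{\LL^2(\rho)}^2\ge L_N^2m_N/C\asymp2^{-N}\eps^{\omega+c_1+na_1-b}.
\]
The difference $\tilde\phi-\phi$ equals $u_N$ on $\{w_N/4<s<w_N/2,\ z<\delta_N/4\}$, and it vanishes on $\{s\ge1/2\}$. Hence
\[
\Var_\rho(\tilde\phi-\phi)\ge u_N^2w_N^n\delta_N/C\asymp4^{-N}\eps^{2\omega+na_1+b}.
\]
Finally, by \eqref{eq:where}, the $p$-th moments of both targets are at most
\[
C\sum_{j=0}^N\Bigl(\frac{h_j}{\min(w_j,\delta_j)}\Bigr)^pw_j^n\delta_j,
\]
where the term $j=0$ accounts for all the strips. The logarithm of the general term is convex in $j$. The definitions of $c_0$ and $c_1$ make the terms $j=0$ and $j=N$ bounded. So the moments are at most $CN$, and dividing both potentials by $(CN)^{1/p}$ makes them at most $1$. Since $4^{-N}\ge\eps^{\iota/2}$ and $N\asymp\log(1/\eps)$, the three stated inequalities hold for large $N$.
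\end{proof}

\end{document}
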